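\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}

\title[Legendre and Lenstra constants of mediant-Rosen maps]
{The Legendre and Lenstra constants of mediant-Rosen maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kraaikamp, Nakada and Schmidt proved that the Legendre and Lenstra
constants of each mediant-Rosen map coincide, and found their value.
We give a short proof that uses no natural extension. An induction
along the Farey polygons met by a geodesic yields a numerical test for
being a Rosen convergent or mediant, and both constants are read off
from this test. We also give a short derivation of the Hurwitz
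constants of the Hecke groups.
\end{abstract}

\maketitle

\section{Introduction}
The number $1/2$ plays two roles for simple continued fractions. By
Legendre's theorem, it is the largest $t$ for which $q^2|x-p/q|<t$
forces $p/q$ to be a convergent of $x$. By a theorem of Bosma, Jager
and Wiedijk \cite{BJW}, conjectured by Lenstra, it is also the point
where the distribution of $q^2|x-p/q|$ along the convergents of a
typical $x$ ceases to be linear. This paper concerns the same
coincidence for Rosen fractions with their mediants.

Fix $k\ge4$ and put $\lambda=2\cos(\pi/k)$. The maps $z\mapsto z+\lambda$
and $z\mapsto-1/z$ generate the Hecke group $G=G_k\subset\PSL$. Points of
$G(\infty)$ are \emph{$G$-rational}, and the other real numbers are
\emph{$G$-irrational}. We always write a finite $G$-rational as
$w=a/c$, where $(a,c)$ is the first column of an element of $G$, and we
put
\[
\Theta(w)=\Theta(x,w)=c^2\,|x-a/c| .
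\]
Let $R=1$ for even $k$, and for odd $k$ let $R$ be the positive solution
of $R^2+(2-\lambda)R=1$. Set
\[
C(k)=\frac1{R+1/R}=
\begin{cases}
1/2 & \text{for even $k$},\\[2pt]
1\big/\bigl(2\sqrt{(1-\lambda/2)^2+1}\,\bigr) & \text{for odd $k$}.
\end{cases}
\]
Haas and Series \cite{HS} showed that $C(k)$ is the Hurwitz constant of
$G$. We state their result together with the witness used in \cite{KNS}.

\begin{Thm}[Haas and Series]\label{hurwitz}
If $x$ is $G$-irrational and $C>C(k)$, then $\Theta(x,w)<C$ for
infinitely many $w$. The number $\tau_0=R-\lambda$ is $G$-irrational,
and if $C<C(k)$, then $\Theta(\tau_0,w)<C$ for only finitely many $w$.
\end{Thm}

Lehner \cite{Le1,Le2} studied this problem with the continued fractions
of Rosen \cite{R}. Their convergents can miss some $w$ with
$\Theta(w)<C(k)$. Kraaikamp, Nakada and Schmidt \cite{KNS} therefore
introduced a map $S$ of $\mathbb J=[-\lambda/2,2/\lambda)$ which assigns to
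each $G$-irrational $x$ a sequence $w_1,w_2,\dots$ of $G$-rationals. For
$x\in\mathbb I=[-\lambda/2,\lambda/2)$, this sequence consists of the Rosen
convergents and the mediants of $x$; see Section~\ref{sec:setup}. We call
its terms the \emph{approximants} of $x$.

The \emph{Legendre constant} $\ell_k$ is the largest $t$ such that, for
every $G$-irrational $x\in\mathbb I$, every $w$ with $\Theta(x,w)<t$ is an
approximant of $x$. The \emph{Lenstra constant} $\mathcal L_k>0$ is
characterized as follows: for $0<t_2<\mathcal L_k$ and almost every
$x\in\mathbb J$, the limit
\begin{equation}\label{ratio}
\lim_{N\to\infty}
\frac{\#\{i\le N:\Theta(x,w_i)<t_1\}}{\#\{i\le N:\Theta(x,w_i)<t_2\}}
\end{equation}
equals $t_1/t_2$ if $0<t_1<\mathcal L_k$, and is less than $t_1/t_2$ if
$t_1>\mathcal L_k$. Our purpose is to give a simple proof of the main
theorem of \cite{KNS}.

\begin{Thm}[Kraaikamp, Nakada and Schmidt]\label{main}
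Both constants exist, and
\[
\ell_k=\mathcal L_k=
\begin{cases}\sqrt2/2 & \text{if } k=4,\\ \lambda-R & \text{if } k>4.\end{cases}
\]
In particular, $\ell_k>C(k)$ for all $k\ge4$.
\end{Thm}

The only earlier proof that we know is the original one. It starts from
the natural extensions of the Rosen maps found by Burton, Kraaikamp and
Schmidt \cite{BKS}, and builds from them an extension of $S$, of
infinite measure, for each parity of $k$. It evaluates $\mathcal L_k$ by
the ratio ergodic theorem and a comparison of the corners of these
regions. It then reaches $\ell_k$ indirectly, through a counting theorem
and a cylinder argument of Nakada \cite{Na}.

We instead decide directly which $G$-rationals are approximants.
Proposition~\ref{criterion} attaches to each $w$ a position
$\xi(w)\in(0,\lambda)$, and gives an explicit function $\Phi$ such that
\begin{center}
$w$ is an approximant if $\Theta(w)<\Phi(\xi(w))$, and is not if
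$\Theta(w)>\Phi(\xi(w))$.
\end{center}
For almost every $x$ the pairs $(\xi(w),\Theta(w))$ are uniformly
distributed, so both constants equal $\inf\Phi$. Apart from elementary
facts on Fuchsian groups, we assume only the Farey tessellation of $G$,
the ergodicity of the geodesic flow \cite{Ho}, and Birkhoff's theorem.

Several of the ideas come from earlier work. Haas and Series \cite{HS}
studied approximation through the way a geodesic cuts the tessellation.
Short and Walker \cite{SW} described Rosen convergents as a path along
a chain of polygons, and Lemma~\ref{key}(a) is essentially theirs. For
$k=4$, Bakhtawar, Kim and Lee \cite{BKL} detect best approximations among
the endpoints of crossed edges by inequalities like those of
Lemma~\ref{key}(b). The role of $R$ comes from \cite{BKS}. Up to
translations, our step function $\psi$ describes the boundary of the
regions in \cite[Section~7]{KNS}. Lemma~\ref{count} follows the geodesic
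flow method of Moeckel \cite{M}, Nakada \cite{Na} and Haas \cite{H}. Our
contribution is the induction in Lemma~\ref{key}, which replaces the
natural extensions and holds for every $x$, and the resulting derivation
of Theorem~\ref{main}. The proof of Theorem~\ref{hurwitz} is in the
spirit of Ford \cite{F}; for other approaches see \cite{V} and \cite{KS}.

\subsection{Outline}
Section~\ref{sec:setup} fixes notation, and Section~\ref{sec:criterion}
proves the test for approximants. We identify both constants with
$\inf\Phi$ in Section~\ref{sec:equal} and compute this number in
Section~\ref{sec:value}, which completes the proof of
Theorem~\ref{main}. Section~\ref{sec:hurwitz} proves
Theorem~\ref{hurwitz}.

\section{Rosen Mediants and Farey Polygons}\label{sec:setup}

\subsection{Frames}
Let $\Gamma$ be the group generated by $G$ and $z\mapsto-z$. It contains
$G$ with index two, and its stabilizer of $\infty$ consists of the maps
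$z\mapsto\pm z+l\lambda$, $l\in\Z$.

Fix a $G$-irrational $x\in\mathbb I$. To work in the \emph{frame}
$g\in\Gamma$ is to move every point by $g^{-1}$. In any frame we write
\[
\xi=g^{-1}(x),\qquad \eta=g^{-1}(\infty).
\]
If $g(\infty)=w=a/c$, then $\xi-\eta=\pm1/(c(a-cx))$. Hence
\begin{equation}\label{height}
\Theta(w)=\frac1{|\xi-\eta|}
\qquad\text{in any frame that puts $w$ at $\infty$.}
\end{equation}

\subsection{Convergents and mediants}
The Rosen expansion of $x=x_0$ is defined by
\[
\ve_{n+1}=\operatorname{sgn}x_n,\qquad
1/|x_n|=r_{n+1}\lambda+x_{n+1},\qquad
r_{n+1}\in\Z_{\ge1},\quad x_{n+1}\in\mathbb I .
\]
Define $A_n\in\Gamma$ by $A_0(z)=\ve_1/z$ and
$A_n(z)=A_{n-1}(r_n\lambda+\ve_{n+1}/z)$, so that $x=A_n(1/|x_n|)$. The
\emph{convergents} are $p_n/q_n=A_n(\infty)$ for $n\ge0$, and we put
$p_{-1}/q_{-1}=\infty$. Then
\[
A_n(0)=p_{n-1}/q_{n-1},\qquad A_n(r_{n+1}\lambda)=p_{n+1}/q_{n+1}.
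\]
The \emph{mediants of level $n$} are the points $A_n(l\lambda)$ with
$0<l<r_{n+1}$. We call $(p_n/q_n)_{n\ge-1}$ the \emph{Rosen path}. It
obeys the following rule: \emph{in a frame that puts one of its points
at $\infty$, the next point is the multiple of $\lambda$ nearest to $\xi$.}

The mediant map is $S(z)=1/|z|-\lambda$ when this number is less than
$\lambda/2$, and $S(z)=(1/|z|-\lambda)^{-1}$ otherwise. If $M_i$ is the
inverse of the branch of $S$ applied at the $i$th step of the orbit of
$x$, then $w_i=M_1\cdots M_i(\infty)$. As the orbit moves from $x_n$ to
$x_{n+1}$, these products are $z\mapsto A_n(l\lambda+1/z)$ for
$0<l<r_{n+1}$, and then $z\mapsto A_n(r_{n+1}\lambda+z)$. So $(w_i)$ falls
into \emph{blocks} $n=0,1,\dots$, where block $n$ lists the mediants of
level $n$ by increasing $l$, and then $p_n/q_n$.

\subsection{The tessellation}
The function
\[
f(s)=\frac{\sin(s\pi/k)}{\sin((s+1)\pi/k)}
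\]
is a bijection from $\R/k\Z$ to $\R\cup\{\infty\}$, increasing on
$(-1,k-1)$. It satisfies
\[
f(-1-s)=1/f(s),\qquad f(-2-s)=\lambda-f(s),\qquad
f(s+1)=1/(\lambda-f(s)).
\]
Thus in the parameter $s$, every map $s\mapsto j\pm s$ with $j\in\Z$
belongs to $\Gamma$. We shall use the following values.
\[
\begin{array}{c|cccccccc}
s&-1&-1/2&0&1&k/2-1&(k-1)/2&k/2&k-2\\ \hline
f(s)&\infty&-1&0&1/\lambda&\lambda/2&1&2/\lambda&\lambda
\end{array}
\]

Let $P$ be the ideal $k$-gon with vertices $f(j)$, $j\in\Z$. Its images
under $G$ form a $\Gamma$-invariant tessellation of the hyperbolic plane.
The vertices are the $G$-rationals, $G$ is transitive on oriented edges,
and the neighbors of $\infty$ are the multiples of $\lambda$; see
\cite[Sections~1 and~2]{SW}. Note that $f(k/2)=2/\lambda$, and hence
$\lambda/2$, is $G$-rational. This is clear for even $k$. For odd $k$, the
point $1$ is a vertex of $P$, so $f(-1/2)=-1$ is $G$-rational, and
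therefore so is $f(k/2)$.

\subsection{The constant $R$}
The polynomial $z^2+(2-\lambda)z-1$ is negative at $\lambda/2$ and positive
at $1$. So $\lambda/2<R\le1$ for every $k$, and $R=f(\rho)$ with
$k/2-1<\rho\le(k-1)/2$, the last inequality being strict for odd $k$. Put
\[
K=\lfloor k/2\rfloor,\qquad \rho'=k-1-\rho,\qquad \sigma=\rho+1-K .
\]
Then $\rho\le\rho'<k/2$ and $1/2\le\sigma<1$. Moreover,
\begin{equation}\label{Rvalues}
f(\rho)=R,\qquad f(\rho')=1/R,\qquad f(\sigma-1)=-R,\qquad f(-\sigma)=-1/R .
\end{equation}
Since $f(-1-s)=1/f(s)$, only the third equality needs proof. For even
$k$ it reads $f(-1/2)=-1$. For odd $k$, the map $s\mapsto s+K$ sends the
points $\infty,-1,0$ to $\lambda-1,\lambda/2,1$. It is therefore
$z\mapsto((\lambda-1)z-1)/(z-1)$, and this sends $-R$ to $R$ by the
equation defining $R$. Hence $-R=f(\rho-K)=f(\sigma-1)$.

\section{A Test for Approximants}\label{sec:criterion}
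The vertical geodesic from $\infty$ to $x$ passes through infinitely many
polygons $P_0,P_1,\dots$ of the tessellation. For $m\ge1$, let $E_m$ be
the side through which it enters $P_m$. We call these the \emph{crossed
edges}; their endpoints are finite. Let $E_0$ be the side $\{0,\infty\}$
of $P_0$.

In a frame that puts a finite vertex $w$ at $\infty$, the crossed edges
at $w$ are the edges $\{\infty,l\lambda\}$ with $l\lambda$ strictly between
$\eta$ and $\xi$. In particular, each vertex lies on only finitely many
$E_m$.

\subsection{Following the Rosen path}

\begin{Lem}\label{key}
There are endpoints $u_m$ of $E_m$, with $u_0=\infty$, such that the
following hold.
\begin{itemize}
\item[(a)] The Rosen path is a concatenation of paths $W_0,W_1,\dots$,
where $W_m$ starts at $u_m$ and runs in one direction around $P_m$ until
it first meets $E_{m+1}$, at $u_{m+1}$. (Possibly $u_{m+1}=u_m$.)
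\item[(b)] In a frame with $E_m=\{0,\infty\}$ and $u_m=0$, we have
$|\eta|\le1/R$. If $|\xi|\ge1$, then $|\eta|\le R$.
\item[(c)] In each frame $A_n$ we have $|\eta|<\lambda$.
\end{itemize}
\end{Lem}

\begin{proof}
For $m=0$, (b) holds because $\eta=0$. Suppose that the path has reached
$u_m$ and that (b) holds for $m$. The frame in (b) is unique up to sign,
and we choose the sign so that $P_m=P$. Then $\eta=f(\alpha)$ and
$\xi=f(\beta)$ with $-1<\alpha\le0<\beta<k-1$, and $\beta$ is neither an
integer nor $k/2$. By \eqref{Rvalues}, (b) says that
\begin{equation}\label{inv}
|\alpha|\le\sigma,\qquad\text{and}\qquad
|\alpha|\le1-\sigma\ \text{ if }\ \beta\ge(k-1)/2 .
\end{equation}
If $\beta>k/2$, apply $s\mapsto-s$. This fixes $P$ and $u_m$, replaces
$(\alpha,\beta)$ by $(-\alpha,k-\beta)$, and preserves \eqref{inv}. In
either case we now have $0<\beta<k/2$ and $\alpha\le j$, where
$j=\lfloor\beta\rfloor$. Also $E_{m+1}=\{f(j),f(j+1)\}$.

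For $0\le i<j$, the map $s\mapsto i-1-s$ sends $f(i)$ to $\infty$ and
$f(i+1)$ to $\lambda$. It sends $\xi$ to $1/f(\beta-i)$, which lies in
$(\lambda/2,\lambda)$ because $1<\beta-i<k/2$. By the nearest multiple
rule, the path runs through $f(0),f(1),\dots,f(j)$. This defines $W_m$
and $u_{m+1}=f(j)$.

The map $s\mapsto j-s$ gives a frame as in (b) for $m+1$. It sends
$\eta$ to $f(j-\alpha)$ and $\xi$ to $f(j-\beta)$. If $j\le K-1$, then
\[
0\le j-\alpha\le K-1+\sigma=\rho ,
\]
so the new $|\eta|$ is at most $R$. Otherwise $k$ is odd and
$j=K<\beta<K+1/2$. Then the new $|\xi|$ is less than $1$, and
\[
0\le j-\alpha\le K+1-\sigma=\rho' ,
\]
so the new $|\eta|$ is at most $1/R$. This completes the induction. As
$(u_m)$ is not eventually constant, the $W_m$ exhaust the Rosen path.

Finally, the step from $p_{n-1}/q_{n-1}$ to $p_n/q_n$ is one of the above
steps from $f(i)$ to $f(i+1)$. The map $s\mapsto i-s$ sends these points
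to $0$ and $\infty$, so up to sign it gives the frame $A_n$. Since
$-\sigma\le i-\alpha\le\rho'$, we get
$|f(i-\alpha)|\le1/R<2/\lambda\le\lambda$, which is (c).
\end{proof}

\begin{Lem}\label{ends}
Both endpoints of a crossed edge are approximants, and every mediant is
an endpoint of a crossed edge.
\end{Lem}

\begin{proof}
In the frame $A_n$ we have $|\eta|<\lambda$ and
$|\xi-r_{n+1}\lambda|<\lambda/2$. So the edge $\{\infty,l\lambda\}$ is crossed
if $0<l<r_{n+1}$, and only if $0\le l\le r_{n+1}$. Every crossed edge
$E_m$ has this form for some $n$, because $u_m$ is a convergent.
\end{proof}

\subsection{The test}
For each finite vertex $w$, exactly one frame puts $w$ at $\infty$ and has
$\eta<\xi$ and $0<\xi<\lambda$. Let $\xi(w)$ be the value of $\xi$ in this
frame.

Given any $\xi\in(0,\lambda)$, write $\xi=f(\beta)$ with $0<\beta<k-2$, and
put
\begin{equation}\label{jd}
j=\lfloor\beta\rfloor,\qquad
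d=\begin{cases}\rho&\text{if }\beta-j\ge1/2,\\
\rho'&\text{if }\beta-j<1/2.\end{cases}
\end{equation}
Define
\[
\psi(\xi)=f\bigl(\max\{0,\,j-d\}\bigr),\qquad
\Phi(\xi)=\frac1{\xi-\psi(\xi)} .
\]
Thus $\psi$ is a right-continuous function with finitely many steps, and
$0\le\psi(\xi)<\xi$.

\begin{Prop}\label{criterion}
A finite $G$-rational $w$ is an approximant of $x$ if
$\Theta(w)<\Phi(\xi(w))$, and is not an approximant if
$\Theta(w)>\Phi(\xi(w))$.
\end{Prop}

\begin{proof}
Work in the frame defining $\xi(w)$. By \eqref{height}, we must show that
$\eta\le\psi(\xi)$ if $w$ is an approximant, and $\eta\ge\psi(\xi)$ if it
is not. If $\eta<0$, then $\eta<\psi(\xi)$; also $\{0,\infty\}$ is
crossed, so $w$ is an approximant by Lemma~\ref{ends}.

Now let $\eta=f(\alpha)$ with $0\le\alpha<\beta$. No crossed edge ends at
$w$, so $w$ is an approximant exactly when it lies on some $W_m$. The
only polygon with vertex $w$ that the geodesic can enter is $P$. If
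$\alpha\ge j$, it does not enter $P$. Then $w$ is not an approximant, and
$\eta\ge\psi(\xi)$.

If $\alpha<j$, then $P=P_m$ for some $m$, with $E_{m+1}=\{f(j),f(j+1)\}$.
Also $u_m=f(i)$ with $|i-\alpha|<1$, so $0\le i\le j$. Hence $W_m$ either
ascends to $u_{m+1}=f(j)$ and misses $w$, or descends through $w=f(-1)$
and arrives at $u_{m+1}=f(j+1)$.

The map $s\mapsto j-s$ sends $f(j),f(j+1),\eta,\xi$ to
$0,\infty,f(j-\alpha),f(j-\beta)$, and $|f(j-\beta)|\ge1$ exactly when
$\beta-j\ge1/2$. If $W_m$ misses $w$, then Lemma~\ref{key}(b) gives
$j-\alpha\le d$, so $\eta\ge\psi(\xi)$. If $W_m$ contains $w$, then
Lemma~\ref{key}(b), applied after $z\mapsto1/z$, gives $j-\alpha\ge d$, so
$\eta\le\psi(\xi)$.
\end{proof}

\section{Equality of the Two Constants}\label{sec:equal}

\subsection{Counting $G$-rationals}
We order the points $w=a/c$ by their \emph{errors} $\delta(w)=|cx-a|$.
Below, $|B|$ is the area of $B$.

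\begin{Lem}\label{count}
There is $\kappa>0$ such that, for almost every $x$ and every bounded
Jordan measurable set $B\subset(0,\lambda)\times(0,\infty)$,
\[
\#\{w:(\xi(w),\Theta(w))\in B,\ e^{-T}\le\delta(w)\le1\}
=\kappa|B|\,T+o(T)\qquad(T\to\infty).
\]
\end{Lem}

\begin{proof}
Outside a null set, $\PSL$ is parametrized by
\[
h(\xi,\vartheta,s)=
\begin{pmatrix}1&\xi\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\vartheta&1\end{pmatrix}
\begin{pmatrix}e^{s}&0\\0&e^{-s}\end{pmatrix},
\]
and $d\xi\,d\vartheta\,ds$ is a Haar measure. Let $V$ be the volume of
$G\backslash\PSL$, which is finite. For $g\in G$ with first column
$(a,c)$, put
\[
\xi_g=g^{-1}(x),\qquad \vartheta_g=c(a-cx),\qquad s_g=-\log|a-cx| .
\]
Multiplying the matrices gives
\[
g^{-1}h(x,y,-\tau)=h(\xi_g,\ \vartheta_g+ye^{-2s_g},\ s_g-\tau).
\]
Since $G$ is discrete, a bounded set contains $(\xi_g,\vartheta_g,s_g)$
for only finitely many $g$.

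Let $Q\subset\R^2$ be a rectangle with rational corners. For $M\in\PSL$,
let $\chi(M)$ be the number of $g\in G$ with $g^{-1}M\in h(Q\times[0,1])$.
By unfolding, $\chi$ is a function on $G\backslash\PSL$ with integral
$|Q|$. The geodesic flow, which is the right action of the diagonal
group on this quotient, is ergodic \cite{Ho}. So Birkhoff's theorem
gives, for almost every $(x,y)$ and all such $Q$,
\[
\int_0^T\chi\bigl(h(x,y,-\tau)\bigr)\,d\tau=|Q|\,T/V+o(T).
\]
The integral is the sum of the lengths of $[0,T]\cap[s_g-1,s_g]$ over the
$g$ with $(\xi_g,\vartheta_g+ye^{-2s_g})\in Q$. Hence the number of these
$g$ with $0\le s_g\le T$ is also $|Q|\,T/V+o(T)$.

By Fubini's theorem, almost every $x$ admits such a $y$. The term
$ye^{-2s_g}$ tends to $0$ as $s_g\to\infty$. Approximating from inside and
outside, we may therefore delete it, and then replace $Q$ by any bounded
Jordan measurable set.

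Each $w$ equals $g(\infty)$ for exactly one $g\in G$ with
$0<\xi_g<\lambda$. The pair $(\xi(w),\Theta(w))$ is $(\xi_g,\vartheta_g)$
if $\vartheta_g>0$, and $(\lambda-\xi_g,-\vartheta_g)$ if $\vartheta_g<0$.
The lemma follows with $\kappa=2/V$.
\end{proof}

The mediant map lists the approximants in nearly the same order.

\begin{Lem}\label{order}
The $w_i$ are distinct, $\delta(w_i)<1$, and $\delta(w_i)\to0$. The set
$\{w_1,\dots,w_N\}$ differs in at most one element from the set of
approximants $w$ with $\delta(w)\ge\delta(w_N)$.
\end{Lem}

\begin{proof}
Put $\delta_n=\delta(p_n/q_n)$ and $z=x_{n+1}$, so that
$0<|z|<\lambda/2<1$. From $x=A_n(1/|x_n|)$ we get
$\delta(A_n(l\lambda))=\delta_n\,\bigl|1/|x_n|-l\lambda\bigr|$. Thus
$\delta_{n+1}=|z|\delta_n$, and the errors in block $n$ are $\delta_n$
times
\[
(r_{n+1}-1)\lambda+z,\ \dots,\ 2\lambda+z,\ \lambda+z,\ 1 .
\]
Those in block $n+1$ are at most $\delta_n\max\{1-\lambda|z|,|z|\}$, which
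is less than $\delta_n\min\{\lambda+z,1\}$. Likewise, those in block $0$
are at most $\max\{1-\lambda|x|,|x|\}<1$. So the errors tend to $0$, and
$\delta(w_{i'})<\delta(w_i)$ for $i<i'$, unless these are the last two
terms of a block. Those two terms are the endpoints of an edge, so they
too are distinct.
\end{proof}

\subsection{Both constants equal $\inf\Phi$}
For $t>0$, put
\[
F(t)=\int_0^\lambda\min\{t,\Phi(\xi)\}\,d\xi .
\]

\begin{Prop}\label{equal}
For almost every $x\in\mathbb J$ and all $t_1,t_2>0$, the limit
\eqref{ratio} exists and equals $F(t_1)/F(t_2)$. Moreover,
$\ell_k=\mathcal L_k=\inf\Phi$.
\end{Prop}

\begin{proof}
Let $x\in\mathbb I$ be as in Lemma~\ref{count}. By
Proposition~\ref{criterion}, the approximants with $\Theta(w)<t$ include
all $w$ for which $(\xi(w),\Theta(w))$ lies below the graph of
$\min\{t,\Phi\}$, and none for which it lies above. The graph has Jordan
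content zero. So Lemmas~\ref{count} and~\ref{order} give, with
$T_N=-\log\delta(w_N)$,
\begin{equation}\label{asymp}
\#\{i\le N:\Theta(x,w_i)<t\}=\kappa F(t)\,T_N+o(T_N)\qquad(t>0).
\end{equation}
If $x\in\mathbb J\setminus\mathbb I$, then $x=1/(\lambda+x')$ with
$x'=S(x)\in\mathbb I$. Writing $w_i'$ for the approximants of $x'$, we
have $w_{i+1}=1/(\lambda+w_i')$. Since $w_i'\to x'$,
\[
\frac{\Theta(x,w_{i+1})}{\Theta(x',w_i')}
=\frac{|\lambda+w_i'|}{\lambda+x'}\longrightarrow1 .
\]
As $F$ is continuous, \eqref{asymp} passes from $x'$ to $x$, with the
same $T_N$. This proves the first assertion.

Let $t\le\inf\Phi$. Then $F(t)=\lambda t$. By
Proposition~\ref{criterion}, for every $G$-irrational $x\in\mathbb I$, each
$w$ with $\Theta(w)<t$ is an approximant.

Let $t>\inf\Phi$. By right-continuity, the set
$\{(\xi,\vartheta):\Phi(\xi)<\vartheta<t\}$ contains a rectangle. Hence
$F(t)<\lambda t$. By Lemma~\ref{count} and Proposition~\ref{criterion},
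almost every $x\in\mathbb I$ has some $w$ with $\Theta(w)<t$ that is not an
approximant. Thus $\inf\Phi$, which is at least $1/\lambda$, has the
defining properties of both constants.
\end{proof}

\section{Evaluating the Common Value}\label{sec:value}

\begin{Prop}\label{value}
We have $\inf\Phi=\max\{1/\lambda,\ \lambda-R\}$.
\end{Prop}

\begin{proof}
Use the notation \eqref{jd} and put $\alpha=\max\{0,j-d\}$, so that
$1/\Phi(\xi)=f(\beta)-f(\alpha)$. As $\xi\uparrow\lambda$, we eventually
have $j=k-3$ and $d=\rho$. So $1/\Phi(\xi)$ tends to
\[
\lambda-f(\max\{0,k-3-\rho\})=f(\min\{k-2,\rho+1\})
=\min\Bigl\{\lambda,\frac1{\lambda-R}\Bigr\}.
\]
Clearly $f(\beta)-f(\alpha)<\lambda$ for every $\xi$. It remains to prove
that $f(\beta)-f(\alpha)\le1/(\lambda-R)$.

The derivative $f'(s)$ is a positive multiple of $\sin^{-2}((s+1)\pi/k)$.
On $[0,k-2]$ it is symmetric about the midpoint and grows with the
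distance from it. Hence, for $e\ge0$,
\begin{equation}\label{slide}
f(s')-f(s)\le f(e+s'-s)-f(e)
\qquad\text{if }[s,s']\subset[e,\,k-2-e].
\end{equation}
If $d=\rho$, then $\beta-\alpha\le\rho+1$, and \eqref{slide} with $e=0$
gives the bound $f(\rho+1)=1/(\lambda-R)$.

Otherwise $k$ is odd and $\beta<j+1/2$. Since $R>\lambda/2$, it suffices
to prove the bound $2/\lambda=f(k/2)$. This is clear if $\beta\le k/2$. If
$\beta>k/2$, then $(k+1)/2\le j\le k-3$. So $k\ge7$, and
\[
[\alpha,\beta]\subset[j-k/2,\ j+1/2]\subset[1/2,\ k-5/2].
\]
Applying \eqref{slide} to the middle interval, with $e=1/2$, we get
\[
f(\beta)-f(\alpha)\le f(k/2+1)-f(1/2)
=\frac{\lambda}{\lambda^2-2}-\frac1{\lambda+1}.
\]
This is at most $2/\lambda$ exactly when
$(4-\lambda^2)(1+1/\lambda)\le\lambda^2-2$. For $k\ge7$ we have
$\lambda>1.8$, so the left side is less than $1.2$ and the right side is
greater than $1.2$.
\end{proof}

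\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{equal} and~\ref{value}, both constants equal
$\max\{1/\lambda,\lambda-R\}$. For $k=4$ this is $\sqrt2/2$. For $k\ge5$ we
have $\lambda\ge(1+\sqrt5)/2$, so $\lambda-R\ge\lambda-1\ge1/\lambda$. In all
cases $\ell_k\ge1/\lambda>1/2\ge C(k)$.
\end{proof}

\section{Proof of Theorem \ref{hurwitz} --- the Hurwitz Constant}
\label{sec:hurwitz}

\subsection{Two consecutive edges}
After a translation we may assume that $x\in\mathbb I$. Each vertex lies on
only finitely many crossed edges, so the next proposition gives the
first assertion of Theorem~\ref{hurwitz}. By Lemma~\ref{ends}, the
points that it provides are Rosen convergents or mediants.

\begin{Prop}\label{borel}
For each $m\ge1$, some endpoint $w$ of $E_m$ or of $E_{m+1}$ satisfies
$\Theta(w)\le C(k)$.
\end{Prop}

\begin{proof}
Choose a frame with $P_m=P$, $E_m=\{0,\infty\}$ and
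$E_{m+1}=\{f(j),f(j+1)\}$. Applying $z\mapsto1/z$ if necessary, we may
assume that $0\le j\le K-1$. Then $\eta<0$, and $\xi$ lies in
$D=(f(j),f(j+1))$.

Define $\gamma\in\Gamma$ by $\gamma(f(s))=-f(j-s)$. This is an increasing
M\"obius map from $D$ onto $(0,\infty)$, so $\gamma$ and $1/\gamma$ are
convex on $D$. Let $z_0\in D$ be the solution of $z_0\gamma(z_0)=1$. If
$j=K-1$, then $z_0=R$ by \eqref{Rvalues}. Otherwise $z_0<f(K-1)<R$. In
both cases
\[
z_0+1/z_0\ge R+1/R=1/C(k).
\]

Write $\eta=-\gamma(\zeta)$ with $\zeta\in D$. Since $-\gamma$ is an
involution, $\gamma(\eta)=-\zeta$. By \eqref{height}, the values of
$1/\Theta$ at the endpoints $\infty$, $f(j+1)$, $0$, $f(j)$ are
\[
\xi+\gamma(\zeta),\qquad \gamma(\xi)+\zeta,\qquad
\frac1\xi+\frac1{\gamma(\zeta)},\qquad \frac1{\gamma(\xi)}+\frac1\zeta .
\]
Put $z=(\xi+\zeta)/2$. By convexity, the mean of the first two values is
at least $z+\gamma(z)$, and the mean of the last two is at least
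$1/z+1/\gamma(z)$. The first bound is at least $z_0+1/z_0$ if $z\ge z_0$,
and the second is if $z\le z_0$.
\end{proof}

\subsection{The witness}
We may replace $\tau_0$ by its translate $R$. Take $j=K-1$ above, and put
$\omega(z)=1/\gamma(z)$. As $\gamma(R)=1/R$ and $\gamma(-1/R)=-R$, the map
$\omega\in\Gamma$ fixes $R$ and $-1/R$. Its inverse maps $[0,\infty]$ onto
$\overline D\subset(0,\infty)$. Hence $\omega^2\in G$ is hyperbolic, with
repelling fixed point $R$. In particular, $R$ is $G$-irrational.

The vertical geodesic to $R$ passes through the polygons $\omega^{-m}P$,
$m\ge0$, and its crossed edges are $\omega^{-m}\{0,\infty\}$, $m\ge1$. In
the frame $\omega^{-m}$ we have $\xi=R$ and
$\eta=\omega^m(\infty)\to-1/R$. So the values $\xi-\eta$ and
$1/\xi-1/\eta$ of $1/\Theta$ at the two endpoints both tend to $1/C(k)$.
A finite vertex that lies on no crossed edge has $|\xi-\eta|\le\lambda$ in
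\eqref{height}, and hence $\Theta\ge1/\lambda>C(k)$. Thus for $C<C(k)$,
only finitely many $w$ satisfy $\Theta(R,w)<C$. This completes the proof
of Theorem~\ref{hurwitz}. \qed

\begin{thebibliography}{99}

\bibitem{BKL} A.~Bakhtawar, D.H.~Kim, and S.B.~Lee, \emph{Uniform
Diophantine approximation on the Hecke group $\mathbf H_4$},
arXiv:2503.18517.

\bibitem{BJW} W.~Bosma, H.~Jager, and F.~Wiedijk, \emph{Some metrical
observations on the approximation by continued fractions}, Indag.\
Math.\ 45 (1983), 281--299.

\bibitem{BKS} R.~Burton, C.~Kraaikamp, and T.A.~Schmidt, \emph{Natural
extensions for the Rosen fractions}, Trans.\ Amer.\ Math.\ Soc.\ 352
(2000), 1277--1298.

\bibitem{F} L.R.~Ford, \emph{A geometrical proof of a theorem of
Hurwitz}, Proc.\ Edinburgh Math.\ Soc.\ 35 (1917), 59--65.

\bibitem{H} A.~Haas, \emph{Geodesic cusp excursions and metric
diophantine approximation}, arXiv:0709.0313.

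\bibitem{HS} A.~Haas and C.~Series, \emph{The Hurwitz constant and
Diophantine approximation on Hecke groups}, J.\ London Math.\ Soc.\ 34
(1986), 219--234.

\bibitem{Ho} E.~Hopf, \emph{Fuchsian groups and ergodic theory}, Trans.\
Amer.\ Math.\ Soc.\ 39 (1936), 299--314.

\bibitem{KNS} C.~Kraaikamp, H.~Nakada, and T.A.~Schmidt, \emph{Metric and
arithmetic properties of mediant-Rosen maps}, Acta Arith.\ 137 (2009),
295--324; arXiv:0812.0548.

\bibitem{KS} C.~Kraaikamp and I.~Smeets, \emph{Approximation results for
$\alpha$-Rosen fractions}, arXiv:0912.1749.

\bibitem{Le1} J.~Lehner, \emph{Diophantine approximation on Hecke
groups}, Glasgow Math.\ J.\ 27 (1985), 117--127.

\bibitem{Le2} \bysame, \emph{The local Hurwitz constant and Diophantine
approximation on Hecke groups}, Math.\ Comp.\ 55 (1990), 765--781.

\bibitem{M} R.~Moeckel, \emph{Geodesics on modular surfaces and continued
fractions}, Ergodic Theory Dynam.\ Systems 2 (1982), 69--83.

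\bibitem{Na} H.~Nakada, \emph{On the Lenstra constant associated to the
Rosen continued fractions}, J.\ Eur.\ Math.\ Soc.\ 12 (2010), 55--70.

\bibitem{R} D.~Rosen, \emph{A class of continued fractions associated
with certain properly discontinuous groups}, Duke Math.\ J.\ 21 (1954),
549--563.

\bibitem{SW} I.~Short and M.~Walker, \emph{Geodesic Rosen continued
fractions}, Q.\ J.\ Math.\ 67 (2016), 519--549; arXiv:1310.1585.

\bibitem{V} L.Ya.~Vulakh, \emph{On Hurwitz constants for Fuchsian
groups}, Canad.\ J.\ Math.\ 49 (1997), 406--417.

\end{thebibliography}
\end{document}
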